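# Gerbes of chiral microdifferential operators

Claude

*Autonomous unpublished manuscript*

**1.** Gorbounov, Malikov and Schechtman proved that the sheaves of chiral differential operators on a complex manifold $X$ form a gerbe $\mathfrak D^{ch}_X$ with lien $\Omega^{2,cl}_X$, and that it has a global object exactly when $ch_2(\mathcal T_X)=0$ in $H^2(X;\Omega^{2,cl}_X)$. See [GMS], Theorem 3, and [GMS2] for the algebraic version. Such a sheaf is a chiral quantization of $T^*X$. This note proves the microlocal form of their theorem, in which the zero section is removed, and decides whether their criterion extends to all symplectic manifolds.

Chiral differential operators were localized on $T^*X$ in [AKM]. Butson and Nair [BN] showed that on an *affine* symplectic variety the obstructions to chiral quantization lie in $H^4_{dR}$. The local problem for general vertex Poisson structures is studied in [F]. The obstructions found here are of a different kind: they lie in coherent cohomology.

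The main result is Theorem 3. In dimension at least three, removing the zero section does not change the gerbe. For surfaces a new parameter $t$ appears, and the criterion of [GMS] is the case $t=0$. For $t\ne0$ there is a second obstruction, which we compute. It yields the complete list of compact surfaces with a microlocal sheaf: those with $ch_2=0$, K3 and Enriques surfaces, $\mathbb P^2$, and quotients of the ball. The new sheaves are conformal, cf. no. 10.

In nos. 8, 9 we show that $ch_2=0$ does not suffice on a general symplectic manifold. In fact new obstructions occur in every order of $\hbar$, already for quasi-projective sixfolds, cf. Theorem 8.1.

Two ingredients have antecedents. Twisting free fields on the punctured plane by $d\log p_1\wedge d\log p_2$ appears in [W] and [M]. The sheaf for $\mathbb P^2$ is to be expected from the free field realization of $\widehat{\mathfrak{sl}}_3$ at level $-3/2$, cf. [BMR], and we claim no novelty for its existence.

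As in [GMS], we work in the analytic category, and being locally isomorphic to free fields is part of all definitions. Repeated indices $i$ are summed.

**2.** Let $M$ be a complex symplectic manifold and $\mathcal P$ the sheaf of functions on its arc space. In Darboux coordinates $u=(x^i,p_i)$ we have $\mathcal P=\mathcal O_M[u',u'',\dots]$, with the derivation $\partial u^{(r)}=u^{(r+1)}$. Write $\mathcal P=\bigoplus\mathcal P_k$, where $k$ counts derivatives.

The *local model* $\mathcal W$ is $\mathcal P[[\hbar]]$ with the products given by Wick's formula
$$Y(a,z)b=\mathrm{mult}\circ(e^{z\partial}\otimes1)\,e^{\hbar C(z)}(a\otimes b),\tag{2.1}$$
$$C(z)=\sum_{r,s\ge0}\frac{(-1)^r(r+s)!}{z^{r+s+1}}\Big(\frac{\partial}{\partial p_i^{(r)}}\otimes\frac{\partial}{\partial x^{i(s)}}-\frac{\partial}{\partial x^{i(r)}}\otimes\frac{\partial}{\partial p_i^{(s)}}\Big).$$
Thus $p_i(z)x^j(w)\sim\hbar\delta_{ij}/(z-w)$. Modulo each power of $\hbar$ this is a sheaf of vertex algebras. Let $J$ act on $\hbar^j\mathcal P_k$ as $k-j$.

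A *quantization* of $M$ is a sheaf $\mathcal V$ of $\hbar$-adic vertex algebras with an identification $\mathcal V/\hbar=\mathcal P$, locally isomorphic to $\mathcal W$. Isomorphisms must induce the identity on $\mathcal P$. A *graded* quantization also carries an operator $J$ respected by the local isomorphisms.

Let $X$ be a connected complex manifold of dimension $N\ge2$. Let $T^\circ X$ be the complement of the zero section in $T^*X$, and let $\rho:Z=T^\circ X/\mathbb C^*\to X$ be the projection. Coordinates $x$ on $X$ give Darboux coordinates $(x,p)$. Let $E$ be the Euler operator of $\mathcal W$ for which $p_i^{(r)}$ and $\hbar$ have degree $1$ and $x^{i(r)}$ has degree $0$. The conformal weight is $J+E$.

A *sheaf of chiral microdifferential operators* on $X$ is a graded quantization of $T^\circ X$ with an operator $E$ which, locally on $Z$, is isomorphic to $(\mathcal W,J,E)$. These sheaves form a gerbe on $Z$. Denote its direct image on $X$ by $\mathfrak E^{ch}_X$. There is a microlocalization functor $\mathfrak D^{ch}_X\to\mathfrak E^{ch}_X$, cf. 4.3.

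Let $\nabla^x$ be the flat connection defined by coordinates $x$. The differences $\nabla^y-\nabla^x$ represent the Atiyah class in $H^1(X;\mathcal S)$, where $\mathcal S=S^2\Omega^1_X\otimes\mathcal T_X$. The trace splits $\mathcal S$ as $\mathcal S_0\oplus\Omega^1_X$. Denote the first component of the Atiyah class by $at_0(X)$; it vanishes exactly when $X$ has a holomorphic normal projective connection. The second is a nonzero multiple of $c_1(X)\in H^1(X;\Omega^1_X)$.

**3. Theorem.** *(a) If $N\ge3$, then $\mathfrak D^{ch}_X\to\mathfrak E^{ch}_X$ is an equivalence.*

*(b) If $N=2$, every global object of $\mathfrak E^{ch}_X$ has an invariant $t\in\mathbb C$, its residue. An object with $t=0$ exists if and only if $ch_2(\mathcal T_X)=0$. If an object with residue $t$ exists, then*
$$t(t+1)\,at_0(X)=0,\qquad t(2t-1)\,c_1(X)=0.\tag{3.1}$$
*Conversely, an atlas whose transition maps have constant Jacobians defines an object with $t=-1$. A projective atlas defines one with $t=1/2$, and an affine atlas defines one for every $t\neq0$.*

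*(c) A compact surface carries a sheaf of chiral microdifferential operators if and only if it satisfies $c_1^2=2c_2$, or is a K3 surface, an Enriques surface, $\mathbb P^2$, or a quotient of the ball.*

None of the surfaces in the last four classes carries chiral differential operators. The proof occupies nos. 4–7.

**4.** We begin with local statements. Let $\mathcal F=\mathcal P/(\mathbb C+\partial\mathcal P)=\bigoplus\mathcal F_k$ be the sheaf of local functionals. We have
$$\mathcal F_0=\mathcal O_M/\mathbb C,\qquad\mathcal F_1=\Omega^1_M/d\mathcal O_M=\Omega_M^{2,cl},\qquad\mathcal F_2=S^2\Omega^1_M.$$

For $k\ge2$, in a chart, $\mathcal F_k$ is isomorphic to a free $\mathcal O$-module on finitely many monomials. Indeed, filter by the number of differentiated factors. The leading part of $\partial:\mathcal P_{k-1}\to\mathcal P_k$ is an injective $\mathcal O$-linear map with constant coefficients. A monomial complement to its image is then a complement to $\partial\mathcal P_{k-1}$.

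A section $a$ of $\mathcal F$ defines a derivation $a_{(0)}$ of $\mathcal W$, divisible by $\hbar$, and
$$a_{(0)}x^i=\hbar\,\delta a/\delta p_i,\qquad a_{(0)}p_i=-\hbar\,\delta a/\delta x^i.\tag{4.1}$$
Let $\mathcal G^j$ be the sheaf of automorphisms congruent to $1$ modulo $\hbar^j$.

**4.1. Lemma.** *Sections of $\mathcal W$ which are congruent to the coordinates modulo $\hbar$ and have the same OPE are the images of the coordinates under a unique automorphism. The map $a\mapsto\exp(\hbar^{j-1}a_{(0)})$ identifies $\mathcal F$ with $\mathcal G^j/\mathcal G^{j+1}$.*

*For automorphisms respecting $J$, this quotient is $\mathcal F_j$. For those respecting $J$ and $E$, it is the sheaf $\mathcal F_j(1-j)$ on $Z$ of functionals of degree $1-j$ in $p$.*

**Proof.** Write the given sections as $u+\hbar^jv+\cdots$. In order $\hbar^{j+1}$ their OPE is the Helmholtz self-adjointness condition on $v$. By local exactness of the variational complex ([O], §5.4), we have $\hbar v=a_{(0)}u$ for a unique section $a$ of $\mathcal F$. Apply $\exp(-\hbar^{j-1}a_{(0)})$ and continue by induction.

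The leading term of an element of $\mathcal G^j$ is a derivation of $\mathcal P$ commuting with $\partial$. By Taylor's formula and Krull's intersection theorem, it is determined by its values on the coordinates. This gives uniqueness and the description of the quotient. The last two claims follow by comparing degrees. △

**4.2. Lemma.** *Let $H_s$ be sections of a quantization $\mathcal V$, holomorphic in $s$, whose reductions modulo $\hbar$ lie in $\mathcal O_M$. Wherever their Hamiltonian flow $g_s$ is defined, $g_s^*$ lifts to isomorphisms $A_s$ with*
$$\dot A_s=A_s\circ\hbar^{-1}(H_s)_{(0)},\qquad A_0=1.$$
*They respect $J$ if $JH_s=0$, and $E$ if $EH_s=H_s$.*

**Proof.** In a chart, $\hbar^{-1}(H_s)_{(0)}$ is the prolonged Hamiltonian vector field plus a series of differential operators divisible by $\hbar$. Put $A_s=R_sg_s^*$. The equation determines each coefficient of $R_s$ by integrating an expression in the preceding ones. Since $\hbar^{-1}(H_s)_{(0)}$ is a derivation, uniqueness of the solution shows that $A_s$ preserves the products. Uniqueness also gives compatibility with $J$ and $E$, and patches the local solutions. △

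**4.3.** Up to an affine map, a germ of a symplectomorphism is a germ $g$ tangent to the identity at $0$. It is joined to the identity by the Hamiltonian flow
$$g_s(u)=s^{-1}g(su).\tag{4.2}$$
Affine symplectic maps preserve (2.1). Hence all graded local models are locally isomorphic, and their isomorphisms are differential operators in each order of $\hbar$. For a change of coordinates on $X$ the Hamiltonians are $v^i_s(x)p_i$. The resulting isomorphisms respect $E$ and are defined on whole fibres of $T^*X$.

Consider the gerbe on $X$ of the models $(\mathcal W,J,E)$ on $T^*V$, for $V\subset X$. A functional regular at $p=0$ cannot have negative degree in $p$. By 4.1 the lien is therefore $\Omega^{2,cl}_X$, acting by $p_j\mapsto p_j+\hbar\beta_{ij}\partial x^i$.

Take the sections polynomial in $p$ and $\hbar$, and put $\hbar=1$. This maps our gerbe to $\mathfrak D^{ch}_X$. By [GMS], Theorem 3, the map is bijective on liens, so it is an equivalence. Its inverse, followed by restriction to $T^\circ X$, is the microlocalization functor.

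**5.** Until no. 8 all isomorphisms respect $J$ and $E$. Let $V\subset X$ be a coordinate polydisc, so that $Z_V=V\times\mathbb P^{N-1}$.

On $Z_V$ the sheaves $\mathcal F_j(1-j)$, $j\ge2$, are finite sums of line bundles $\mathcal O(d)$. So are the sheaves $\Omega^r(0)$ of $\mathbb C^*$-invariant forms on $T^\circ V$. Their cohomology lies in degrees $0$ and $N-1$. In degree $0$ it consists of expressions polynomial in $p$. In degree $N-1$ it consists of *polar* expressions, in which every undifferentiated $p_i$ has a negative exponent. In particular,
$$H^0(Z_V;\mathcal F_j(1-j))=0\qquad(j\ge2),\tag{5.1}$$
and $H^1$ of these sheaves vanishes if $N\ge3$.

The sheaf $\mathcal F_1(0)$ has the resolution $\Omega^2(0)\to\Omega^3(0)\to\cdots$. Here
$$H^0(\Omega^r(0))=\Omega^r(V),\qquad H^{N-1}(\Omega^r(0))=d\log p_1\wedge\dots\wedge d\log p_N\wedge\Omega^{r-N}(V).$$
The Poincaré lemma on $V$ gives
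$$H^0(Z_V;\mathcal F_1(0))=\Omega^{2,cl}(V),\qquad H^1(Z_V;\mathcal F_1(0))=\begin{cases}0,&N\ge3,\\ \mathbb C\,d\log p_1\wedge d\log p_2,&N=2.\end{cases}\tag{5.2}$$

Let $N\ge3$. All the quotients $\mathcal G^j/\mathcal G^{j+1}$ have $H^1=0$, so any object over $V$ can be identified with $\mathcal W$ order by order. Its automorphism group is $\Omega^{2,cl}(V)$ by (5.1) and (5.2). This proves (a).

Let $N=2$ from now on. Call a section of $\mathcal Isom/\mathcal G^2$ a *first-order isomorphism*. The obstruction to a first-order isomorphism between an object and $\mathcal W$ over $V$ is $t\,d\log p_1\wedge d\log p_2$. This defines the residue $t$. Up to a fixed factor, it is the period of the corresponding class in $H^3(T^\circ V;\mathbb C)$ over a sphere in a fibre. So it is independent of the coordinates and constant on $X$.

Chiral differential operators have $t=0$. Conversely, if $t=0$, choose first-order isomorphisms with $\mathcal W$ over a cover by polydiscs. By 4.3 and (5.2), their transition maps come from unique isomorphisms in $\mathfrak D^{ch}_X$. By uniqueness these form a cocycle, so $ch_2(\mathcal T_X)=0$ by [GMS].

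**6.** We now construct a model with residue $t$. For a functional $a$ depending only on $p$, put $\gamma_a=\exp a_{(0)}$. Let $\phi$ be a differential function of $p$, and put $p(z)=e^{z\partial}p$. By (2.1), $a_{(0)}$ multiplies $e^{s\cdot x}\phi$ by $R(\hbar s)$, where
$$R(s)=\operatorname{Res}_{z=0}a[p(z)+s/z]$$
is expanded in powers of $s=(s_1,s_2)$. Therefore
$$\gamma_a(e^{s\cdot x}\phi)=e^{s\cdot x}\phi\,e^{R(\hbar s)}.\tag{6.1}$$

Put $U_j=\{p_j\ne0\}$ and $l_j=p_j'/p_j$. Let $\gamma=\gamma_a$ for $a=t\,l_2\log p_1$, a well-defined section of $\mathcal F_1(0)$ on $U_1\cap U_2$. Define $\mathcal E^x_t$ as the sheaf of pairs $(H_1,H_2)$, where $H_j$ is a section of $\mathcal W$ on $U_j$ and $H_1=\gamma H_2$. Its residue is $t$. By (6.1), $\gamma$ fixes $\phi$, and
$$\gamma(x^i\phi)=(x^i+\theta^i)\phi,\qquad\gamma(x^ix^j\phi)=\big((x^i+\theta^i)(x^j+\theta^j)+C^{ij}\big)\phi,\tag{6.2}$$
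where
$$\theta^1=t\hbar\frac{l_2}{p_1},\quad\theta^2=-t\hbar\frac{l_1}{p_2},\quad C^{11}=-t\hbar^2\,\partial\Big(\frac{l_2}{p_1^2}\Big),\quad C^{12}=\frac{t\hbar^2}{2}\,\partial\Big(\frac{l_1-l_2}{p_1p_2}\Big).$$

**6.1. Lemma.** *Let $t\ne0$. Over a polydisc, an object of residue $t$ has no nontrivial automorphisms, and the sections of $\mathcal E^x_t$ killed by $E$ are constants.*

**Proof.** The object is glued from two copies of $\mathcal W$ by an automorphism which we may take congruent to $\gamma$ modulo $\mathcal G^2$. A first-order automorphism is a form $\beta=b(x)\,dx^1\wedge dx^2$. The obstruction to lifting it to second order is its commutator with $\gamma$. By (6.2) this is
$$\pm\,t\,b(x)\,\frac{p_1'\,\partial x^1+p_2'\,\partial x^2}{p_1p_2}\ \in H^1(Z_V;\mathcal F_2(-1)).\tag{6.3}$$
The expression is polar, so it vanishes only for $b=0$. Now (5.1) gives the first claim.

A section killed by $E$ is determined by its reduction $b$ modulo $\hbar$, since $\mathcal P$ has no sections of negative degree on $T^\circ V$. This reduction is a differential function of $x$ alone. In order $\hbar$, the gluing condition says that
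$$\sum_r(\partial^r\theta^i)\,\partial b/\partial x^{i(r)}$$
has no polar part. If $b$ is not constant, take the largest $r$ for which some $\partial b/\partial x^{i(r)}$ is nonzero. The coefficient of $p_{3-i}^{(r+1)}$ is then polar and nonzero, a contradiction. △

Identify a vector field $v$ with the function $v^ip_i$. A *lift* of $v$ is a section $H$ of $\mathcal E^x_t$ with $H\equiv v$ modulo $\hbar$, $JH=0$ and $EH=H$. For $t\ne0$ lifts are unique by 6.1. The fields with a lift form a Lie algebra, through the operation $\hbar^{-1}H_{(0)}H'$.

All affine fields have lifts. This is clear for $p_1,p_2$. Two more lifts are
$$(x^1p_1,\ x^1p_1-t\hbar l_2),\qquad(x^1p_2+t\hbar p_2'/p_1,\ x^1p_2),$$
and the other two are obtained by exchanging the indices and the two charts.

The main computation concerns quadratic fields. For $v=(x^1)^2p_2$ put
$$H_1=v+2t\hbar\,x^1p_2'/p_1-t\hbar^2\,\partial(p_2'/p_1^2),\qquad H_2=v.$$
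Then (6.2) gives
$$\gamma H_2-H_1=t(t+1)\,\hbar^2\,\frac{p_2'^{\,2}}{p_1^2p_2}.\tag{6.4}$$
For $v=x^1(x^1p_1+x^2p_2)$ put
$$H_1=v+t\hbar\,(x^2p_2'/p_1-x^1l_1)+\tfrac32\hbar\,\partial x^1+\tfrac t2\hbar^2\,\partial(l_1/p_1),$$
$$H_2=v-2t\hbar\,x^1l_2+\tfrac32\hbar\,\partial x^1.$$
Then (6.2) gives
$$\gamma H_2-H_1=t\big(\tfrac12-t\big)\,\hbar^2\Big(\frac{p_1'p_2'}{p_1^2p_2}+\frac{p_2'^{\,2}}{p_1p_2^2}\Big).\tag{6.5}$$
Both identities are exact, with no higher terms in $\hbar$.

**6.2. Proposition.** *Let $t\ne0$ and let $y=g(x)$ be a change of coordinates. There is a unique isomorphism $\mathcal E^x_t\cong\mathcal E^y_t$ in each of the following cases: $g$ is affine; $t=1/2$ and $g$ is projective; $t=-1$ and $g$ has constant Jacobian.*

**Proof.** Uniqueness is 6.1, so the question is local. The affine case follows from 4.2. We may therefore suppose $g$ tangent to the identity at $0$.

A projective $g$ is then linearly conjugate to a flow of the field in (6.5). That field has a lift when $t=1/2$.

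If the Jacobian is constant, the family (4.2) is the flow of a time-dependent divergence-free field. It suffices to lift such fields for $t=-1$, holomorphically in parameters.

Divergence-free fields are Hamiltonian for $dx^1\wedge dx^2$. The space $S^k$ of homogeneous Hamiltonians of degree $k$ is irreducible under $\mathfrak{sl}_2$. By (6.4) all of $S^3$ lifts. By irreducibility $\{S^3,S^k\}=S^{k+1}$, so every polynomial divergence-free field lifts.

The lift is unique. Hence it is linear in $v$, and commutes with translations and with the scaling $(x,\hbar)\mapsto(\lambda x,\lambda\hbar)$. If $v$ is homogeneous of degree $d$, the coefficient of $\hbar^j$ in its lift has degree $d-j$ in $x$ and contains $j$ derivatives. It therefore vanishes at $x=0$ when $d>2j$.

Consequently this coefficient is a differential operator of order at most $2j$ applied to $v$. The same operators lift holomorphic divergence-free fields, because in each order the relation $H_1=\gamma H_2$ involves only a finite jet of $v$. △

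By uniqueness these isomorphisms satisfy the cocycle condition. This proves the existence statements in (b).

**7.** Let $\mathcal V,\mathcal V'$ be objects over a polydisc with the same residue $t\ne0$. Choose a first-order isomorphism between them. The obstruction to lifting it to second order lies in $H^1(Z_V;\mathcal F_2(-1))$. Restrict symmetric forms to the fibres of $T^\circ V\to V$, that is, put $\partial x=0$. We obtain a section $\Gamma(\mathcal V,\mathcal V')$ of
$$S^2\mathcal T_X\otimes R^1\rho_*\mathcal O(-3)=S^2\mathcal T_X\otimes\Omega^1_X\otimes\Omega^2_X\cong\mathcal S.$$
Another choice changes the obstruction by (6.3), which restricts to zero. So $\Gamma$ is well defined and natural. Since $\mathcal G^2/\mathcal G^3$ is central,
$$\Gamma(\mathcal V,\mathcal V'')=\Gamma(\mathcal V,\mathcal V')+\Gamma(\mathcal V',\mathcal V'').$$

**7.1. Proposition.** *We have $\Gamma(\mathcal E^x_t,\mathcal E^y_t)=B_t(\nabla^y-\nabla^x)$. Here $B_t$ acts on $\mathcal S_0$ by a nonzero constant times $t(t+1)$, and on $\Omega^1_X$ by a nonzero constant times $t(2t-1)$.*

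**Proof.** Affine changes affect neither side. So it suffices to compare them at $x=0$ when $y=g(x)=x+v(x)+O(x^3)$ with $v$ quadratic. There $\nabla^y-\nabla^x$ is a fixed nonzero multiple of $v$.

Define $g_s$ by (4.2), and put $\Gamma(s)=\Gamma(\mathcal E^x_t,\mathcal E_t^{g_s(x)})(0)$. Naturality under dilations gives $\Gamma(s)=s\,\Gamma(1)$. We compute the derivative at $s=0$.

By 4.2, $g_s$ lifts to $A_s=1+s\hbar^{-1}v_{(0)}+O(s^2)$ on $\mathcal W$. For small $s$, the sheaf $\mathcal E_t^{g_s(x)}$ is glued by $A_s\gamma A_s^{-1}$ on the cover $\{|p_2|<2|p_1|\}$, $\{|p_1|<2|p_2|\}$.

In first order, $A_s\gamma A_s^{-1}\gamma^{-1}$ is a closed invariant $2$-form without polar part. Laurent expansion writes it as a difference of forms on the two charts, holomorphically in $s$. Both forms are closed, since their common differential is an invariant $3$-form on $T^\circ V$ and hence zero. Thus the first-order isomorphism and its obstruction depend holomorphically on $s$.

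Modulo $s^2$, making this correction amounts to choosing $H_j=v+O(\hbar)$ on the two charts so that $\gamma H_2-H_1$ vanishes modulo $\hbar^2$ and total derivatives. The corrected gluing map is
$$\big(1+s\hbar^{-1}(H_1-\gamma H_2)_{(0)}\big)\,\gamma.$$
So, up to sign, $\Gamma(1)$ is the polar part of the coefficient of $\hbar^2$ in $\gamma H_2-H_1$, taken in $\mathcal F_2$ and restricted to $x=\partial x=0$.

This expression is linear in $v$, and it is $GL_2$-equivariant by naturality. The two summands of $\mathcal S$ come from non-isomorphic irreducible representations, so the map is a scalar on each. The field in (6.4) lies in the first summand and the field in (6.5) in the second. The right sides of these formulas are polar, which gives the stated scalars. △

If $\mathcal V$ is a global object with $t\ne0$, the sections $\Gamma(\mathcal V,\mathcal E^x_t)$ form a cochain with coboundary $B_t(\nabla^y-\nabla^x)$. This proves (3.1) and completes (b).

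**7.2.** We deduce (c). On a compact surface, $ch_2=0$ means $c_1^2=2c_2$. K3 and Enriques surfaces have atlases with Jacobians $\pm1$, while $\mathbb P^2$ and ball quotients have projective atlases. So every surface in the list has an object.

Conversely, suppose $X$ has an object and $c_1^2\ne2c_2$. Then $t\ne0$, and (3.1) gives $c_1(X)=0$ or $at_0(X)=0$. In the first case $c_1^2=0$. In the second, computing Chern numbers from the Atiyah class gives $c_1^2=3c_2$.

By the classification of surfaces [BHPV], a non-Kähler surface has $\chi(\mathcal O_X)=0$, that is, $c_1^2+c_2=0$. In either case this would force $c_1^2=c_2=0$. Hence $X$ is Kähler.

A Kähler surface with $c_1=0$ is K3, Enriques, or an étale quotient of a torus [BHPV]. By Kobayashi and Ochiai ([KO]; see also [JR]), a compact Kähler surface with a holomorphic normal projective connection is $\mathbb P^2$, a ball quotient, or an étale quotient of a torus. Quotients of tori have $c_1^2=2c_2$. Theorem 3 is proved. △

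**8.** We return to arbitrary symplectic manifolds. A *quantization of order $m$* is glued from the sheaves $\mathcal W/\hbar^{m+1}$ by maps which are locally reductions of isomorphisms of the models $\mathcal W$. By 4.1, the obstruction to extending a graded quantization from order $m$ to order $m+1$ lies in $H^2(M;\mathcal F_{m+1})$. For $m=0$ this is $H^2(M;\Omega^{2,cl}_M)$, as in [GMS]. None of the later obstructions can be omitted.

**8.1. Theorem.** *For every $m\ge1$ there is a smooth quasi-projective symplectic variety $M$ of dimension $6$, with $ch_2(\mathcal T_M)=0$ in $CH^2(M)\otimes\mathbb Q$, which has a graded quantization of order $m$ and no quantization of order $m+1$, graded or not.*

Put $n=m+2$ and $F=T^\circ\mathbb C^2\subset T^\circ\mathbb P^2$. Let
$$M_0=T^*\mathbb C\times T^\circ\mathbb P^2,\qquad M_\infty=T^*\mathbb C\times F.$$
Denote the coordinate and momentum on $T^*\mathbb C$ by $q,\xi$, and mark all coordinates on $M_\infty$ with tildes. On $M_*=T^*\mathbb C^*\times F\subset M_0$ consider the function
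$$f=(x^1/q)^n\,p_2^m.$$
Its time-one flow $\Phi$ fixes $q,x^1,p_2$ and translates $\xi,p_1,x^2$ by functions of these. The translation of $p_1$ is divisible by $p_2$, so $\Phi$ is an algebraic automorphism of $M_*$.

Next consider the formulas
$$\tilde q=q^{-1},\quad\tilde x^1=q^{-2}x^1,\quad\tilde p_1=q^2p_1,\quad\tilde\xi=-q^2\xi-2qx^1p_1-4\hbar q',\tag{8.1}$$
with $\tilde x^2=x^2$ and $\tilde p_2=p_2$. At $\hbar=0$ they define a symplectomorphism $\tau:M_*\to\{\tilde q\ne0\}\subset M_\infty$.

They also preserve the OPE. Only $\tilde\xi(z)\tilde\xi(w)$ has quantum corrections, and these add up to the regular expression $4\hbar^2(q(z)-q(w))^2/(z-w)^2$. By 4.1 and 4.3, they define a graded isomorphism $\hat\tau$ of the local models. On differential functions of $\tilde q,\tilde p_1,\tilde p_2$ it acts by substitution, since it does so on polynomials.

Define $M$ by gluing $M_0$ to $M_\infty$ along $\tau\Phi$. The graph of the gluing is closed in $\{q\tilde q=1\}\subset M_0\times M_\infty$, so $M$ is separated.

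Both $M_0$ and $M_\infty$ are quasi-affine. Their complements $Y_0$ and $Y_\infty$ are divisors, and $Y_0=q^{-1}(\infty)$ is linearly equivalent to $q^{-1}(0)\subset Y_\infty$. Hence $\mathcal O(Y_\infty+kY_0)$ has a section with nonvanishing locus $M_\infty$. For large $k$ it is generated on $M_0$ by global sections vanishing on $Y_0$. Thus it is ample, and $M$ is quasi-projective.

Finally, $CH^1(Y_0)=0$ and $CH^2(M_0)=CH^2(\mathbb P^2)/(c_2)=\mathbb Z/3$. Therefore $CH^2(M)\otimes\mathbb Q=0$.

**8.2.** We construct a quantization of order $m$. On $M_0$ take the product of $\mathcal W$ on $T^*\mathbb C$ with the sheaf of residue $1/2$ for $\mathbb P^2$. The product is defined because transition maps are series of differential operators. Call it $\mathcal V_0$. On $M_\infty$ take the analogous product with $\mathcal E^{\tilde x}_{1/2}$.

Under $\hat\tau$ the gluing functional $\frac12\tilde l_2\log\tilde p_1$ becomes $\frac12l_2\log p_1+l_2\log q$. The second summand commutes with the first and is a functional on $U_2\cap M_*$. So $\tau$ lifts to an isomorphism of the two quantizations.

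Write $e^{R(s,0)}=\sum b_ks^k/k!$ in (6.1). That formula remains valid when $a$ and $\phi$ also depend on $q$, and it gives
$$\gamma_a(f)=q^{-n}p_2^m\sum_k\binom nk\hbar^k\,b_k\,(x^1)^{n-k}.\tag{8.2}$$
For $a=\frac12l_2\log p_1$, the coefficient $b_k$ has degree $0$ in $p_2$ and contains $k$ derivatives. Its pole along $p_2=0$ therefore has order at most $k$.

So $(\gamma f,f)$ is a section of $\mathcal V_0/\hbar^{m+1}$ over $M_*$. By 4.2, applied to local lifts of this section, $\Phi$ lifts modulo $\hbar^{m+1}$. Gluing gives a graded quantization of order $m$.

**9.** Suppose that $M$ has a quantization $\mathcal V$ of order $m+1$. We will show that (8.2) must then be regular in $p_2$ to one more order, for some functional $a$ of residue $1/2$, and that this is impossible.

**9.1.** Inside $\{\xi=x^1=x^2=0\}$ consider the compact sets
$$K_1=\{|q|\le1,\ |p_1|=1,\ |p_2|\le1\},\qquad K_2=\{|q|\le1,\ |p_1|\le1,\ |p_2|=1\},$$
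and their analogues $\tilde K_1,\tilde K_2\subset M_\infty$. The map $\Phi$ fixes this locus, so all four sets contain the torus $K=\{|q|=|p_1|=|p_2|=1\}$.

Each of the four is a Stein compact set homotopy equivalent to a circle. Cohomology on compact sets commutes with direct sums, so no. 4 gives $H^1(\mathcal F)=0$ on each. Trivialize $\mathcal V$ near them, and use $\hat\tau$ to remove the tildes. Near $K$ the transition maps satisfy
$$\psi_0\,\Phi_2=\Phi_1\,\psi_\infty.\tag{9.1}$$
Here $\psi_0$ and $\psi_\infty$ are automorphisms defined near $K_1\cap K_2$ and $\tilde K_1\cap\tilde K_2$, while $\Phi_j$ is a lift of $\Phi$ defined near $K_j\cap\tilde K_j$.

Introduce three gradings, each compatible with (2.1) and (8.1):

| | $q$ | $\xi$ | $x^1$ | $p_1$ | $x^2$ | $p_2$ | $\hbar$ |
|---|---|---|---|---|---|---|---|
| $\nu$ | 0 | 1 | 1 | 0 | 1 | 0 | 1 |
| $\kappa_0$ | 1 | 0 | 1 | 0 | 1 | 0 | 1 |
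| $\kappa_\infty$ | −1 | 2 | −1 | 2 | 1 | 0 | 1 |

The last row is the middle row for the coordinates with tildes. The element $D=f/\hbar$ has $\nu=n-1$ and $\kappa_0=\kappa_\infty=-1$.

Let $\mathfrak n$ be $\mathcal F(K)[\hbar]/\hbar^{m+1}$ with the bracket $a_{(0)}b$, taken modulo Taylor terms with $\nu\ge n$. Give a term containing $\hbar^j$ the filtration degree $\nu+j+1$. These degrees are positive and bounded on $\mathfrak n\oplus\mathbb CD$, and the bracket respects the filtration. So this Lie algebra is nilpotent. We read (9.1) in its group, where $\Phi_j\in e^D\exp\mathfrak n$.

The coefficients of elements of $\mathfrak n$ have absolutely convergent Laurent series. We may therefore project onto any set of weights. Define subalgebras
$$\mathfrak n_0=\{\kappa_0\ge0\},\qquad\mathfrak n_\infty=\{\kappa_\infty\ge0\},\qquad\mathfrak n_-=\{\kappa_0<0,\ \kappa_\infty<0\}.$$
Then $\mathfrak n=(\mathfrak n_0+\mathfrak n_\infty)\oplus\mathfrak n_-$. Regularity at $q=0$ and at $\tilde q=0$ gives $\psi_0\in\exp\mathfrak n_0$ and $\psi_\infty\in\exp\mathfrak n_\infty$.

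Let $\mathfrak h_j\subset\mathfrak n$ consist of the elements extending to $K_j\cap\tilde K_j$. Thus $\mathfrak h_1$ means regularity in $p_2$, and $\mathfrak h_2$ means regularity in $p_1$. Both are stable under $\operatorname{ad}D$ and under the projections. The grading $\kappa_0+\kappa_\infty$ is twice the degree in $\xi,p_1,x^2,\hbar$, so
$$\mathfrak h_2\cap\mathfrak n_-=0.\tag{9.2}$$

For $a\in\mathfrak n$, take the closed $2$-form given by its $\mathcal F_1$-component at $\hbar=0$. Let $\operatorname{res}a$ be $(2\pi i)^{-2}$ times the integral of this form over $K\cap\{q=1\}$. The map $\operatorname{res}$ vanishes on brackets, on $\mathfrak h_1$ and $\mathfrak h_2$, and on elements of nonzero weight.

We claim that $\operatorname{res}\log\psi_0=1/2$. The first-order difference of $\mathcal V$ and $\mathcal V_0$ has a component in $H^1(M_0;\Omega^{2,cl})$, which maps to $H^3(M_0;\mathbb C)$. This group is zero by the Gysin sequence. The Mayer–Vietoris sequence of the sphere $(K_1\cup K_2)\cap\{q=1\}$ now shows that $\psi_0$ has the same residue as the gluing map of $\mathcal V_0$.

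**9.2. Lemma.** *There is a functional $a$ of $q,p_1,p_2$ near $K$, of degree zero in $p_1$ and with $\operatorname{res}a=1/2$, for which $p_2^mb_1,\dots,p_2^mb_{m+1}$ in (8.2) are regular in $p_2$.*

**Proof.** Each $\Phi_j$ can be factored as $h_0\,e^{D+y}\,h_\infty$, with
$$h_0\in\exp(\mathfrak h_j\cap\mathfrak n_0),\qquad y\in\mathfrak h_j\cap\mathfrak n_-,\qquad h_\infty\in\exp(\mathfrak h_j\cap\mathfrak n_\infty).$$
To see this, split the error of an approximate factorization into these three parts and absorb them. The new error has higher filtration degree, so the process terminates.

For $j=2$ we have $y=0$ by (9.2). Absorb the outer factors into $\psi_0$ and $\psi_\infty$, which does not change the residue. Equation (9.1) becomes
$$\psi_0\,e^D=e^{D+y}\,\psi_\infty,\qquad y\in\mathfrak h_1\cap\mathfrak n_-.\tag{9.3}$$

Let $I$ be the abelian ideal of elements with $\nu=n-1$; it contains $D$. Modulo $I$ we have $\psi_0=e^y\psi_\infty$. Since $\mathfrak n_-\cap(\mathfrak n_0+\mathfrak n_\infty)=0$, induction on the filtration gives $y\equiv0$ and $\psi_0\equiv\psi_\infty$ modulo $I$.

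We may thus write $\psi_0=e^{z_0}e^c$ and $\psi_\infty=e^{z_\infty}e^c$. Here $c\in\mathfrak n_0\cap\mathfrak n_\infty$, $z_0\in I\cap\mathfrak n_0$ and $z_\infty\in I\cap\mathfrak n_\infty$. Now (9.3) reads
$$z_0+e^{\operatorname{ad}c}D=D+y+z_\infty.$$
Let $a$ be the component of $c$ on which all three weights vanish. It involves only $q,p_1,p_2$, has degree zero in $p_1$, and has residue $1/2$. Taking the component $\kappa_0=\kappa_\infty=-1$ of the last equation gives
$$\hbar^{-1}(\gamma_af-f)=e^{\operatorname{ad}a}D-D\in\mathfrak h_1.$$
Apply $\delta/\delta x^1$ to (8.2). Since $n-k>0$ for $k\le m+1$, the lemma follows. △

**9.3. Lemma.** *Let $a$ be a functional of $q,p_1,p_2$ near $K$, of degree zero in $p_1$ and with residue $t$. If $p_2^mb_1,\dots,p_2^mb_{m+1}$ are regular in $p_2$, then $t(t+1)\cdots(t+m)=0$.*

**Proof.** Restrict to the constant arc $q=1$. Separating the periods of the components in $\mathcal F_0$ and $\mathcal F_1$, write
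$$a=(t\,l_2+\alpha)\log p_1+\beta\log p_2+\bar a.$$
Here $\alpha,\beta\in\mathbb C$, and $\bar a$ is a single-valued density of degree zero in $p_1$.

Write $R(s)$ for $R(s,0)$. Integration by parts gives
$$R'(s)=\operatorname{Res}_{z=0}z^{-1}\,b_1[p_1(z)+s/z,\ p_2(z)],\qquad b_1=\delta a/\delta p_1.$$
So we may discard any terms of $a$ killed by $\delta/\delta p_1$. These include $\beta\log p_2$ and, since $p_2^mb_1$ is regular, the components of $\bar a$ of degree less than $-m$ in $p_2$. The number of derivatives in $\bar a$ is bounded. Hence what remains of $\bar a$ is meromorphic on $|p_2|\le1$, with a pole only at $p_2=0$.

Evaluate on arcs for which $p_1(z)$ is a polynomial with $p_1(0)\ne0$ and $p_2(z)=z-w$, where $w$ is small. For a function $P$ holomorphic and nonzero at $w$,
$$\operatorname{Res}_{z=w}a[P(z),z-w]=t\log P(w)+Q[P](w),$$
where $Q$ is a fixed polynomial in $P'/P,\ P''/P,\dots$. Put $G[P]=P^{-t}e^{-Q[P]}$.

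Each coefficient in $s$ of $a[p_1+s/z,\,z-w]-a[p_1,\,z-w]$ has poles only at $z=0$ and $z=w$ in a small fixed disc. The sum of the two residues is a contour integral, so it is holomorphic at $w=0$. Therefore
$$G[p_1+s/z](w)=h(s,w)\,e^{R(s)},$$
where $h$ is a series in $s$ with coefficients holomorphic at $w=0$. By hypothesis, the coefficient of $s^{m+1}$ on the right has a pole of order at most $m$ at $w=0$.

Let $P^{(r)}$ be the highest derivative occurring in $Q$, with $r=0$ if $Q$ is constant. On the left, the coefficient of $s^{m+1}w^{-(r+1)(m+1)}$ is a nonzero multiple of
$$(\partial/\partial P^{(r)})^{m+1}G,$$
evaluated on the jet of $p_1$ at $0$. This jet is arbitrary, so the derivative vanishes identically.

If $r\ge1$, the exponential of a nonconstant polynomial in $P^{(r)}$ would be a polynomial, which is impossible. Hence $r=0$, and the $(m+1)$-st derivative of $P^{-t}$ is zero. △

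Lemmas 9.2 and 9.3 are incompatible. This proves Theorem 8.1. △

**10. Conformal structure.** In [GMS], no. 9, the Virasoro field is obstructed by $c_1(X)$. The sheaves constructed in no. 6 have no such obstruction, even for $\mathbb P^2$ and ball quotients.

**10.1. Theorem.** *The sheaves of residue $t\ne0$ defined by the atlases of Theorem 3(b) have a global section $\Lambda$ such that $L=\Lambda/\hbar$ is a Virasoro field of central charge $4-24t$, with $L_{-1}=\partial$ and $L_0=J+E$. The central charge is $28$ for K3 and Enriques surfaces, and $-8$ for $\mathbb P^2$ and ball quotients.*

**Proof.** On $U_j$ put $\Lambda_j=p_i\,\partial x^i-t\hbar\,\partial l_j$. We have $p_i\theta^i=t\hbar(l_2-l_1)$ and $p_i'\theta^i=0$. Hence
$$\gamma(p_i\,\partial x^i)=p_i\,\partial x^i+t\hbar\,\partial(l_2-l_1),$$
so $\gamma\Lambda_2=\Lambda_1$. By 6.1, this is the only section of $\mathcal E^x_t$ with $J=E=1$ that reduces to the Liouville form. The isomorphisms of 6.2 therefore preserve it.

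The field $L^0=\hbar^{-1}p_i\,\partial x^i$ is the standard Virasoro field of central charge $4$. Locally $L=L^0-t\varphi''$ with $\varphi=\log p_j$, and a second derivative does not change $L_{-1}$ or $L_0$. From $[L^0{}_\lambda\varphi]=\varphi'+\lambda$ and $[\varphi_\lambda\varphi]=0$ we obtain
$$[L_\lambda L]=(\partial+2\lambda)L+\frac{4-24t}{12}\,\lambda^3.\qquad\triangle$$
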